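\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A proof of Pao's paradox]{Heat conduction from cold to hot:\\ a proof of Pao's paradox for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a vapour between two plane surfaces of its condensed phase. In 1971 Pao predicted from the BGK model that the temperature gradient in the vapour opposes the imposed one when the latent heat is large. We prove this for the Boltzmann equation with hard spheres and with all cutoff hard potentials. In the linearized problem the heat flux changes sign at a single value of the reduced latent heat, which lies between $2.8$ and $12$ for every Knudsen number and every such kernel. We deduce the inversion of the temperature profile near the continuum limit, also for the nonlinear equation with a small temperature difference. The proof combines the conservation laws of the Milne problem with a new estimate of the Chapman--Enskog function that is uniform in the collision kernel.
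\end{abstract}

\section{Introduction}

The pressure and the temperature of a vapour jump across the Knudsen layer at an evaporating surface. Pao \cite{Pao1,Pao2} computed these jumps for the linearized BGK model and found a surprising consequence. Between a hot evaporating plate and a cold condensing plate, the two temperature jumps may exceed the imposed difference. The vapour is then colder near the hot plate than near the cold one, and heat is conducted from cold to hot. This is known as Pao's paradox, or the inverted temperature gradient. It was at first regarded as a reason to doubt the kinetic theory of evaporation \cite{KPL,CFF}, and was later seen in molecular dynamics \cite{FGT}.

The problem reads, in dimensionless variables,
\begin{equation}\label{eq:boltzmann}
\begin{aligned}
&v_1\partial_xF=Q(F,F)\,,&& x\in(-\ell,\ell)\,,\ v\in\R^3\,,\\
&F(\mp\ell,v)=M_{p_s(1\pm\eps),\,1\pm\eps}(v)\,,&& \pm v_1>0\,.
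\end{aligned}
\end{equation}
Here $M_{p,T}=p\,(2\pi)^{-3/2}T^{-5/2}e^{-|v|^2/2T}$, the left plate is the hot one ($\eps>0$), and $1/\ell$ is the Knudsen number. The saturation pressure $p_s$ is a $C^1$ function with $p_s(1)=1$. By the Clausius--Clapeyron relation, $\beta=p_s'(1)$ is the latent heat per molecule in units of $k_BT$. For mercury at room temperature, $\beta\approx25$. Setting $M=M_{1,1}$ and $F=M(1+\eps f)$, we obtain at first order
\begin{equation}\label{eq:linear}
v_1\partial_xf+Lf=0\,,\qquad f(\mp\ell,v)=\pm(\beta+b(v))\quad\text{for }\pm v_1>0\,,\qquad b=\frac{|v|^2-5}2\,,
\end{equation}
where $L$ is the linearized collision operator. The mass flux $u=\int v_1fM\,dv$ and the heat flux $q=\int v_1bfM\,dv$ are independent of $x$. Without collisions one finds
\[
q=\frac{9-2\beta}{2\sqrt{2\pi}}\,,
\]
so that $q<0$ exactly when $\beta>9/2$. In that case, however, there is no temperature gradient. The question is whether the reversal survives collisions, which create the gradient.

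For relaxation models the answer comes from explicit solutions and asymptotic analysis \cite{Pao1,TCS,SO}, and from numerical computation \cite{AM}. For the Boltzmann operator there are variational approximations \cite{CLL,Loy} and numerical solutions. The jump coefficients computed for hard spheres in \cite{SOA} give a threshold close to $4.70$ as $\ell\to\infty$, and they appear to depend very little on the collision law \cite{Loy,KG}. Recent BGK simulations also show vapour which is colder than the cold plate \cite{CLC}.

The mathematical theory provides the existence of Knudsen layers, both linear \cite{BCN,GP} and weakly nonlinear \cite{LY,BG}, but not the sign of the temperature jump. The closest rigorous results are the entropy bounds of \cite{BGH,STG}, extended to polyatomic gases in \cite{BBW}. They use the collision invariants and the $H$-theorem. In the linear regime this information confines the pressure jump and leaves the temperature jump free (see Remark \ref{rem:free}). To our knowledge the paradox has not been proved before for any collision kernel of the Boltzmann equation.

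In Section 2 we show that $q$ changes sign at a single value $\beta_c(\ell)\in(2.8,12)$. The main observation is that, when $q=0$, the trace of $f$ on a plate satisfies four linear constraints and one quadratic inequality, none of which involves $\ell$. One constraint is a conservation law associated with the Chapman--Enskog function of heat conduction. The use of such an additional conserved flux, together with dissipation in the space variable, comes from the theory of the Milne problem \cite{BSS,BCN}; see also \cite[Proposition 2]{CRS}.

The Chapman--Enskog function is not explicit, except for Maxwell molecules. Section 3 bounds its distance to the Maxwellian one, with a constant that is independent of the kernel. Section 4 deals with the temperature itself, first as $\ell\to\infty$ and then for \eqref{eq:boltzmann}. We do not determine the exact threshold, and the nonlinear result is restricted to small $\eps$.

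\section{Reversal of the heat flux at every Knudsen number}

The collision operator is
\[
Q(F,F)=\int_{\R^3\times S^2}|v-v_*|^\gamma a(\cos\theta)\,(F'F_*'-FF_*)\,d\omega\,dv_*\,,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\omega\,,
\]
where $\theta$ is the angle between $v-v_*$ and $\omega$. Throughout the paper we assume:
\begin{enumerate}[{\bf (H1)}]
\item $0\le\gamma\le1$,
\item $a$ is even, bounded, nonnegative, and positive on a set of positive measure.
\end{enumerate}
Hard spheres correspond to $\gamma=1$ and constant $a$, and Maxwell molecules to $\gamma=0$.

We write $(f,g)=\int fgM\,dv$, with norm $\|\cdot\|$, and $D(f,g)=(Lf,g)$, $D(f)=D(f,f)$. We also use the norms $[f]_j=\operatorname{ess\,sup}\,(1+|v|)^jM^{1/2}|f|$, where the supremum is over all variables. The following facts are classical \cite{Grad,Guo}. The operator $L$ is self-adjoint and commutes with orthogonal transformations. Its null space is spanned by $1,v_1,v_2,v_3,b$, and $D(f)\ge c\|f\|^2$ on the orthogonal complement. Moreover $L=\nu-K$, where $\nu(v)$ is comparable to $(1+|v|)^\gamma$ and $K=K^+-K^-$ is compact. The kernels $k^\pm\geq0$ of $M^{1/2}K^\pm M^{-1/2}$ satisfy
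\begin{equation}\label{eq:grad}
k^\pm(v,v')\le C\big(1+|v-v'|^{-1}\big)e^{-c|v-v'|^2}\,,\qquad [K^\pm f]_{j+1}\le C_j[f]_j\quad(j\ge0)\,.
\end{equation}

\begin{theorem}\label{th:flux}
Assume {\bf (H1--H2)}. For every $\ell>0$ and $\beta\in\R$, problem \eqref{eq:linear} has a unique solution in $L^2(M\,dv\,dx)$. There exist $c(\ell)>0$ and $\beta_c(\ell)$ such that
\[
q=c(\ell)\,\big(\beta_c(\ell)-\beta\big)\,,\qquad 2.8<\beta_c(\ell)<12\,.
\]
If $\beta>\beta_c(\ell)$, then $q<0<u$: mass flows from the hot plate to the cold one, and heat is conducted in the opposite direction. For Maxwell molecules, $3.4<\beta_c(\ell)<7.3$.
\end{theorem}

The same argument gives the signs of the jumps in the half-space problem, whose solutions are constructed in \cite{BCN,GP}.

\begin{proposition}\label{prop:milne}
Let $f=p_\infty+\tau_\infty b+uv_1+g$ solve $v_1\partial_xf+Lf=0$ for $x>0$, with $f(0,v)=0$ for $v_1>0$. Assume that $g\in L^2_{loc}([0,\infty);L^2(M))$ and that $\int(1+|v_1|)g^2M\,dv\to0$ as $x\to\infty$. If $u\ne0$, then
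\[
1.4<-\frac{p_\infty}u<1.6\,,\qquad 0.13<-\frac{\tau_\infty}u<0.51\,.
\]
In particular an evaporating vapour is colder than its condensed phase.
\end{proposition}

\begin{remark}
In our units the numerical values of \cite{SOA} for hard spheres are $1.514$ and $0.322$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:flux}]
We first solve the boundary value problem (step 1). We then subtract its hydrodynamic part and list the constraints on the trace of the remainder (step 2). These constraints are solved in step 3, using one estimate whose proof is postponed to Section 3. Step 4 locates the zero of $q$.

\medskip\noindent\emph{Step\#1. The boundary value problem.}
The next lemma is standard. We include a proof because Section 4 needs a constant that is independent of $\ell$.

\begin{lemma}\label{lem:slab}
Let $S\in L^2(M\,dv\,dx)$, and let $h\in L^2(|v_1|M\,dv)$ be inflow data at $x=\pm\ell$. Then $v_1\partial_xf+Lf=S$ has a unique solution $f\in L^2(M\,dv\,dx)$ with inflow $h$, and it depends continuously on $(h,S)$. It satisfies $\nu^{1/2}f\in L^2(M\,dv\,dx)$, has traces in $L^2(|v_1|M\,dv)$, and
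\begin{equation}\label{eq:green}
\partial_x(v_1f,f)=-2D(f)+2(S,f)\,.
\end{equation}
For each $j\in\mathbb N$ there is $C_j$, independent of $\ell$, such that
\begin{equation}\label{eq:sup}
[f]_j\le C_j\big([h]_j+[S/\nu]_j+\|f\|_{L^2(M\,dv\,dx)}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
Let $U$ be the inverse of $v_1\partial_x+\nu$ with zero inflow. It is bounded on $L^2$ and for each norm $[\cdot]_j$, uniformly in $\ell$. The problem reads $f=f_0+UKf$, where $f_0$ is the solution for $K=0$. The statements on $\nu^{1/2}f$ and on the traces, and \eqref{eq:green}, follow by multiplying the equation by $f$ and integrating in $x$ at fixed $v$.

We can approximate $K$ in norm by finite rank operators with range in $C_c(\{v_1\ne0\})$. For these, $UK$ is Hilbert--Schmidt. Hence $UK$ is compact. If $f=UKf$, then \eqref{eq:green} gives $D(f)=0$, so that $v_1\partial_xf=0$ and $f=0$. The Fredholm alternative gives existence, uniqueness and continuity.

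By \eqref{eq:grad}, $k^\pm(v,\cdot)$ is bounded in $L^2(\R^3)$ uniformly in $v$. Thus $M^{1/2}\|Kf(\cdot,v)\|_{L^2(dx)}\le C\|f\|_{L^2}$. The Cauchy--Schwarz inequality in Duhamel's formula then gives
\[
M^{1/2}|UKf|\le C|v_1|^{-1/2}\|f\|_{L^2}\,.
\]
Integrating first in $(v_2',v_3')$, we see that $\int k^\pm(v,v')|v_1'|^{-1/2}dv'$ is bounded in $v$. Therefore $[KUKf]_0\le C\|f\|_{L^2}$. The identity $f=f_0+UKf_0+UKUKf$ yields \eqref{eq:sup} for $j=0$. The general case follows by induction from $f=f_0+UKf$ and \eqref{eq:grad}.
\end{proof}

From now on we allow the data $f(\mp\ell,v)=\pm(p+\tau b)$ with $(p,\tau)\in\R^2$. By uniqueness, $f$ is invariant under rotations about the $v_1$ axis, and
\begin{equation}\label{eq:symmetry}
f(-x,-v_1,v_2,v_3)=-f(x,v_1,v_2,v_3)\,.
\end{equation}

\medskip\noindent\emph{Step\#2. Conserved fluxes.}
Let $\psi=v_1b$, so that $\|\psi\|^2=5/2$ and $\psi\perp\ker L$. We define the Chapman--Enskog function $B\perp\ker L$ and the heat conductivity $\kappa>0$ by
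\begin{equation}\label{eq:B}
LB=\frac5{2\kappa}\,\psi\,,\qquad (B,\psi)=\frac52\,.
\end{equation}
By isotropy, $B$ is the product of $v_1$ and a radial function. The remainder $R=B-\psi$ is orthogonal to $v_1$ and to $\psi$. Since $\nu B=KB+\frac5{2\kappa}\psi$, \eqref{eq:grad} shows that $[B]_j<\infty$ for all $j$. We set
\begin{equation}\label{eq:g}
g=f-uv_1-q\Big(\frac25B-\frac x\kappa\,b\Big)\,.
\end{equation}
This function solves $v_1\partial_xg+Lg=0$ and has the same symmetries as $f$. We claim that, for all $x$,
\begin{equation}\label{eq:fluxes}
(g,v_1)=(g,\psi)=(g,v_1^2)=(g,v_1B)=0\,.
\end{equation}
The first two identities hold by construction. The moment $(g,v_1^2)$ is constant because $Lv_1=0$. The moment $(g,v_1B)$ is constant because its derivative is $-(g,LB)=-\frac5{2\kappa}(g,\psi)=0$. Both are odd in $x$ by \eqref{eq:symmetry}, so both vanish. The quantity $(v_1g,g)$ is also odd in $x$, and \eqref{eq:green} gives
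\begin{equation}\label{eq:J}
J(x):=(v_1g,g)(-x)=\int_{-x}^xD(g)\,dy\ge0\,,\qquad 0\le x\le\ell\,.
\end{equation}

To express this at the hot plate, let $\mathcal H$ be the Hilbert space with scalar product
\[
\sca\varphi{\varphi'}=\sqrt{2\pi}\int_{v_1>0}\varphi\varphi'\,v_1M\,dv
\]
and norm $|\cdot|_+$. Let $\sigma=\sqrt{\pi/2}$. If $\varphi$ is odd and $\varphi'$ is even in $v_1$, then $\sca\varphi{\varphi'}=\sigma(v_1\varphi,\varphi')$. Let $e$ and $o$ be the even and odd parts of $g(-\ell,\cdot)$ with respect to $v_1$. Then \eqref{eq:fluxes} and \eqref{eq:J} become
\begin{equation}\label{eq:constraints}
\sca o1=\sca ob=\sca e{v_1}=\sca eB=0\,,\qquad \sca eo\ge0\,.
\end{equation}
If $q=0$, the boundary condition reads
\begin{equation}\label{eq:bc}
e+o=p+\tau b-uv_1\qquad\text{in }\mathcal H\,.
\end{equation}
The width of the slab has disappeared from these relations.

\medskip\noindent\emph{Step\#3. Solving the constraints.}
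Theorem \ref{th:CE} below states that
\begin{equation}\label{eq:R}
|R|_+\le0.8\,,\qquad\text{and } R=0\text{ if }\gamma=0\,.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $e,o\in\mathcal H$ and $p,\tau,u\in\R$ satisfy \eqref{eq:constraints} and \eqref{eq:bc}. Then
\[
\sigma p=Xu\,,\qquad \frac52\sigma\tau=Yu\,,\qquad\text{with}\quad \frac{9\pi}{16}\le X\le2\,,\quad \frac5{12}<Y<1.57\,.
\]
If $\gamma=0$, then $0.686<Y<1.296$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
The functions $1$ and $(b+\frac12)/\sqrt2$ are orthonormal in $\mathcal H$. Gaussian integration gives
\[
\sca{v_1}1=\sigma\,,\quad \sca{v_1}b=\sca\psi1=0\,,\quad \sca\psi b=\frac52\sigma\,,\quad |v_1|_+^2=2\,,\quad \sca{v_1}\psi=1\,,\quad |\psi|_+^2=\frac{13}2\,.
\]
Also $\sca R1=\sigma(R,v_1)=0$ and $\sca Rb=\sigma(R,\psi)=0$. Let $P$ be the orthogonal projection in $\mathcal H$ onto $\operatorname{span}\{1,b\}$, and let $z=(1-P)v_1$. We have $Pv_1=\sigma+\frac\sigma4(b+\frac12)$ and $P\psi=\frac{5\sigma}4(b+\frac12)$. Hence
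\[
|z|_+^2=2-\frac{9\pi}{16}<0.4826^2\,,\qquad \sca z\psi=1-\frac{5\pi}{16}\,,\qquad |(1-P)\psi|_+^2=\frac{13}2-\frac{25\pi}{16}<1.2615^2\,.
\]

Since $Po=0$, the inequality in \eqref{eq:constraints} reads $|o|_+^2+u\sca zo\le0$. Thus $o$ lies in a ball:
\[
o=-\frac u2(z+\xi)\,,\qquad P\xi=0\,,\qquad |\xi|_+\le|z|_+\,.
\]
Taking the scalar product of \eqref{eq:bc} with $v_1$ and with $B=\psi+R$, we obtain the two identities of the lemma, with
\[
X=2-\frac12\sca{z+\xi}z\,,\qquad Y=\frac12+\frac{5\pi}{32}+\frac12\sca zR-\frac12\sca\xi{(1-P)\psi+R}\,.
\]
The bounds on $X$ follow at once.

To estimate $\sca zR$, let $\mathcal H_1$ be the closed subspace of products of $v_1$ with radial functions. It contains $v_1$ and $R$. Under the measure defining $\mathcal H$, the variable $\mu=v_1/|v|$ is independent of $|v|$ and has density $2\mu$ on $(0,1)$. So the projection of a radial function $\varphi$ onto $\mathcal H_1$ is $\frac43\mu\varphi$, and the squared distance from $\varphi$ to $\mathcal H_1$ is $\frac19|\varphi|_+^2$. For $\varphi=Pv_1$ this shows that the squared distance from $z$ to $\mathcal H_1$ is $\pi/16$. The projection of $z$ onto $\mathcal H_1$ therefore has squared norm $2-5\pi/8<0.1911^2$. By \eqref{eq:R},
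\[
\Big|Y-\frac12-\frac{5\pi}{32}\Big|\le\frac12\big(0.1911\cdot0.8+0.4826\cdot2.0615\big)<0.5739\,.
\]
If $R=0$, the bound improves to $0.3045$. Since $\frac12+\frac{5\pi}{32}=0.99087\ldots$, the lemma follows.
\end{proof}

\noindent\emph{Step\#4. Conclusion.}
The heat flux is a linear form in $(p,\tau)$. Suppose it vanishes at some $(p,\tau)\ne(0,0)$. Lemma \ref{lem:trace} shows that $u\ne0$, $\tau\ne0$ and
\[
\frac p\tau=\frac{5X}{2Y}\in(2.8,12)\,.
\]
If $\gamma=0$, this ratio lies in $(3.4,7.3)$. So the form is not identically zero, and $q=c\,(\beta_c\tau-p)$ with $c\ne0$ and $\beta_c$ in the stated interval.

Let $e_f$ and $o_f$ be the even and odd parts of $f(-\ell,\cdot)$. The argument for \eqref{eq:J} also applies to $f$ and gives $\sca{e_f}{o_f}\ge0$. Since $e_f+o_f=p+\tau b$ in $\mathcal H$, we get
\begin{equation}\label{eq:second law}
|o_f|_+^2\le\sca{p+\tau b}{o_f}=\sigma(pu+\tau q)\,,\qquad |e_f|_+^2+|o_f|_+^2\le|p+\tau b|_+^2\,.
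\end{equation}
The choice $(p,\tau)=(0,1)$ gives $c\beta_c\ge0$, hence $c>0$. The choice $(p,\tau)=(\beta,1)$ with $\beta>\beta_c$ gives $u\ge-q/\beta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:milne}]
As in step 2, the four moments in \eqref{eq:fluxes} are constant. They vanish because $g$ decays. Likewise $(v_1g,g)$ is nonincreasing and tends to zero. So the even and odd parts of $g(0,\cdot)$ satisfy \eqref{eq:constraints} and \eqref{eq:bc}, with $p=-p_\infty$ and $\tau=-\tau_\infty$. We conclude by Lemma \ref{lem:trace}.
\end{proof}

\begin{remark}\label{rem:free}
Without the constraint $\sca eB=0$, any multiple of $b$ can be added to $e$, and $\tau$ is arbitrary. This is why the collision invariants and the linearized $H$-theorem cannot decide the paradox.
\end{remark}

\section{The Chapman--Enskog function: comparison with Maxwell molecules}

It remains to prove \eqref{eq:R}. The norm $|\cdot|_+$ carries the weight $|v|$, which is not controlled by the dissipation $D$ when $\gamma<1$. A spectral gap estimate is therefore not enough. We recover the weight by testing the equation for $R$ against the Ornstein--Uhlenbeck operator $N=-\Delta+v\cdot\nabla$. That $N$ commutes with the collision operator of Maxwell molecules is classical \cite{WCU,Bob}. A comparison of hard potentials with Maxwell molecules was used for the spectral gap in \cite{BM}. The transfer of derivatives to two-particle variables is in the spirit of \cite{GS}.

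Let $v,v_*$ be independent with law $M$. Then $V=(v+v_*)/\sqrt2$ and $w=(v-v_*)/\sqrt2$ are also independent with law $M$. We write $\E$ for the expectation and $r=|w|$. A collision only changes the direction of $w$. Let $\mathcal A$ act on this direction by
\[
\mathcal A\Phi(\hat w)=\int_{S^2}a(\hat w\cdot\omega)\big(\Phi(\hat w)-\Phi(\omega)\big)\,d\omega\,.
\]
On spherical harmonics of degree $l$ it is the multiplication by $\int a\,(1-P_l(\cos\theta))\,d\omega$, where $P_l$ is the Legendre polynomial. This number is zero for $l=0$ and positive otherwise. For a polynomial $\varphi$ we define the polynomial
\[
\G\varphi=c_a\,\mathcal A^{1/2}\big(\varphi(v)+\varphi(v_*)\big)\,,
\]
with $c_a>0$ chosen so that $\E(\G\psi)^2=5/2$. The symmetrized form of $D$ shows that
\begin{equation}\label{eq:D}
D(\varphi,\varphi')=\text{const}\cdot\E\big[r^\gamma\,\G\varphi\,\G\varphi'\big]\,.
\end{equation}
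On functions of $(V,w)$ we set $N=N_V+N_w$. Then $\G N=N\G$, since the two-particle operator is invariant under rotations of $\R^6$. We denote by $\Pi_k$ the projection onto $\ker(N_V-k)$. The function $\G\varphi$ is even in $w$ and contains only harmonics of degree $l\ge2$ in $w$. If $\varphi$ is odd, then $\G\varphi$ is odd in $V$. In particular,
\[
G_0:=\G\psi=\text{const}\cdot\Big(w_1\,V\cdot w-\frac{r^2}3V_1\Big)\,.
\]

Let $S_n$ be the normalized multiple of $v_1L_n^{(3/2)}(|v|^2/2)$, where $L_n^{(3/2)}$ is the Laguerre polynomial. These functions form an orthonormal basis of the products of $v_1$ with radial functions in $L^2(M)$. They satisfy $NS_n=(2n+1)S_n$, and $S_0,S_1$ are multiples of $v_1,\psi$.

The form $\E(\G\varphi)^2$ is that of Maxwell molecules, which is diagonalized in \cite{WCU,Bob}. On Hermite polynomials of degree $d\ge1$ and angular degree $l$, its eigenvalue is proportional to
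\[
\int_{S^2}a\,\big[1-\cos^d\tfrac\theta2\,P_l(\cos\tfrac\theta2)-\sin^d\tfrac\theta2\,P_l(\sin\tfrac\theta2)\big]\,d\omega\,.
\]
Let $\lambda_n$ be the eigenvalue for $d=2n$, $l=0$. The sequence $\lambda_n$ is nondecreasing. The eigenvalue of $S_n$ is $\lambda_{n+1}$, and all eigenvalues in degree $2n$ are at least $\lambda_n$. Put $t=\cos^2\frac\theta2\sin^2\frac\theta2\le\frac14$. For $n=2,3,4$ the bracket defining $\lambda_n$ equals $2t$, $3t$ and $4t-2t^2$. With our normalization this gives, for every $a$,
\begin{equation}\label{eq:lambda}
\lambda_2=1\,,\qquad\lambda_3=\frac32\,,\qquad\lambda_n\ge\frac74\quad(n\ge4)\,.
\end{equation}

Fix $n_0\geq2$ and let $\mathcal V=\operatorname{span}\{S_2,\dots,S_{n_0}\}$. For $\rho\in\mathcal V$ we introduce
\[
G=\G\rho\,,\qquad m=\E\big[G\,N_V^{1/2}G\big]\,,\qquad W^2=\frac52\,\E(\Pi_1G)^2\,.
\]
The first lemma does not involve $\gamma$.

\begin{lemma}\label{lem:maxwell}
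For every $\rho\in\mathcal V$ we have $\int|v|\rho^2M\,dv\le\frac{16}7m$ and $W^2\le0.561\,m$.
\end{lemma}

\begin{proof}
Let $\pi_n(k)=\E(\Pi_k\G S_n)^2$ and $m_n=\sum_k\sqrt k\,\pi_n(k)$. Different $n$ correspond to different eigenvalues of $N$. So for $\rho=\sum\rho_nS_n$ we have
\[
m=\sum m_n\rho_n^2\,,\qquad W^2=\frac52\sum\pi_n(1)\rho_n^2\,.
\]
Only $k=1,3,\dots,2n-1$ occur, since $\G S_n$ is odd in $V$ and has degree at least two in $w$. As $\partial_{V_i}\G=2^{-1/2}\G\partial_i$ and $\sum_i\|\partial_iS_n\|^2=2n+1$, we have
\begin{equation}\label{eq:moments}
\sum_k\pi_n(k)=\lambda_{n+1}\,,\qquad \sum_kk\,\pi_n(k)=\frac12\sum_i\E(\G\partial_iS_n)^2\ge\frac{2n+1}2\,\lambda_n\,.
\end{equation}

We next compute $\pi_n(1)$. By Mehler's formula, a Hermite polynomial $H$ of degree $2n$ satisfies $\E_VH((V\pm w)/\sqrt2)=2^{-n}H(w)$. Therefore
\[
\Pi_1\big(S_n(v)+S_n(v_*)\big)=\sqrt2\,2^{-n}\,V\cdot\nabla S_n(w)\,.
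\]
Write $S_n=v_1\phi(s)$ with $s=|v|^2/2$. Then $\partial_iS_n$ is the sum of a radial function and of $(v_1v_i-\delta_{1i}|v|^2/3)\,\phi'(s)$, which has angular degree two. The squared norms of the latter terms add up to $\frac89\E[s^2\phi'^2]=\frac{8n}9\E[s\phi^2]=\frac{4n}3$, by Laguerre's equation. Hence $\pi_n(1)$ is proportional to $n4^{-n}$. Since $\pi_1(1)=\lambda_2=1$,
\[
\pi_n(1)=n\,4^{1-n}\le\frac12\qquad(n\ge2)\,.
\]

We claim that
\begin{equation}\label{eq:mn}
m_n\ge\frac7{16}\sqrt{8n+10}\qquad(n\ge2)\,.
\end{equation}
For $n=2$ we have $\pi_2(1)=\frac12$ and $\pi_2(3)=1$, so $m_2=\frac12+\sqrt3>2.232>\frac7{16}\sqrt{26}$. For $n\ge3$ let $\alpha=\sqrt{2n-1}$, so that $8n+10=4\alpha^2+14$. On $[1,\alpha^2]$ we have $\sqrt k\ge(k+\alpha)/(1+\alpha)$. Then \eqref{eq:moments} gives
\[
m_n\ge\frac{\lambda_n}2\Big(1+\alpha+\frac1{1+\alpha}\Big)\ge\frac{\lambda_n}2\sqrt{\alpha^2+2\alpha+3}\,.
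\]
With \eqref{eq:lambda}, this proves the claim for $n\ge4$. For $n=3$ it gives $m_3>2.64>\frac7{16}\sqrt{34}$.

Expanding $\|\nabla\varphi-v\varphi/2\|^2\ge0$ gives $|v|^2\le4N+6$ in the sense of quadratic forms. The square root is operator monotone, so $|v|\le(4N+6)^{1/2}$. The first assertion now follows from \eqref{eq:mn}. The second follows from $\pi_n(1)\le\frac12$ and $m_n>2.23$.
\end{proof}

The dependence on $\gamma$ is handled by the next lemma.

\begin{lemma}\label{lem:hard}
Let $\rho\in\mathcal V$ satisfy $D(\psi+\rho,\varphi)=0$ for all $\varphi\in\mathcal V$. Then $m^2\le0.529\,W^2$.
\end{lemma}

\begin{proof}
We shall estimate
\[
I_0=\E[r^\gamma G^2]\,,\qquad I_1=\E[r^\gamma|\nabla_VG|^2]\,,\qquad I_2=\E[r^{\gamma-2}G^2]\,.
\]
Under the probability measure $\frac25G_0^2\,d\mathbb P$, the variable $r$ is distributed as the norm of a standard Gaussian vector in $\R^7$. Let $\E_7$ denote the corresponding expectation. Since $G_0=\Pi_1G_0$, every function $\chi(r)$ satisfies
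\begin{equation}\label{eq:CS}
\big|\E[\chi(r)G_0G]\big|\le W\,(\E_7\chi^2)^{1/2}\,.
\end{equation}
We have $\E_7r^{k+2}=(7+k)\,\E_7r^k$. By Jensen's inequality,
\[
\eta:=\E_7r^{2\gamma-2}\le(\E_7r^{-2})^{1-\gamma}=5^{\gamma-1}\,.
\]

We first take $\varphi=\rho$ and use \eqref{eq:D}. Since $\E[G_0G]=0$, we get $I_0=-\E[(r^\gamma-\E_7r^\gamma)G_0G]$. For even functions the Gaussian Poincar\'e inequality holds with constant $\frac12$. So the variance of $r^\gamma$ under $\E_7$ is at most $\gamma^2\eta/2$, and \eqref{eq:CS} gives
\begin{equation}\label{eq:I0}
I_0\le\frac\gamma{\sqrt2}\sqrt\eta\,W\,.
\end{equation}

We then take $\varphi=(N-3)\rho$, which belongs to $\mathcal V$. The function $G_0$ is linear in $V$, and is a homogeneous harmonic polynomial of degree two in $w$. Hence
\[
(N-3)(r^\gamma G_0)=\chi(r)\,G_0\,,\qquad \chi(r)=\gamma r^\gamma\Big(1-\frac{5+\gamma}{r^2}\Big)\,,\qquad \E_7\chi^2=\frac{\gamma^2(10+\gamma^2)}{3+2\gamma}\,\eta\le\frac{11}5\,\eta\,.
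\]
By the symmetry of $N$ and \eqref{eq:CS},
\begin{equation}\label{eq:upper}
\E\big[r^\gamma G\,(N-3)G\big]=-\E[\chi(r)G_0G]\le\sqrt{11/5}\,\sqrt\eta\,W\,.
\end{equation}
On the other hand, $Nr^\gamma=\gamma r^\gamma-\gamma(\gamma+1)r^{\gamma-2}$. Also $\E[r^\gamma|\nabla_wG|^2]\ge6I_2$, because $G$ contains only harmonics of degree $l\ge2$. Integrating by parts,
\[
\E[r^\gamma G\,NG]=\E\big[r^\gamma(|\nabla_VG|^2+|\nabla_wG|^2)\big]+\frac12\E[(Nr^\gamma)G^2]\ge I_1+5I_2+\frac\gamma2I_0\,.
\]
We combine this with \eqref{eq:I0}, \eqref{eq:upper} and $\gamma(3-\gamma/2)\le5/2$:
\[
I_1+5I_2\le\Big(\frac5{2\sqrt2}+\sqrt{\frac{11}5}\Big)\sqrt\eta\,W\le A:=3.252\,\sqrt\eta\,W\,.
\]
It follows that $I_1I_2\le A^2/20$. Since $I_0\le A/4$ by \eqref{eq:I0}, also $I_1I_0\le A^2/4$.

Finally, $N_V$ commutes with functions of $r$. The Cauchy--Schwarz and H\"older inequalities give
\[
m^2\le I_1\,\E[r^{-\gamma}G^2]\le(I_1I_0)^{1-\gamma}(I_1I_2)^\gamma\le5^{1-\gamma}\frac{A^2}{20}\le\frac{3.252^2}{20}\,W^2\le0.529\,W^2\,.\qedhere
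\]
\end{proof}

The two lemmas close on each other and give the estimate used in Section 2.

\begin{theorem}\label{th:CE}
Under {\bf (H1--H2)}, the function $R=B-\psi$ defined by \eqref{eq:B} satisfies
\[
\int|v|R^2M\,dv\le0.679\,,\qquad |R|_+\le0.8\,.
\]
If $\gamma=0$, then $R=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:B}, $D(\psi+R,\varphi)=0$ for all $\varphi\in\mathcal V$. So the $D$-orthogonal projection $\rho$ of $R$ onto $\mathcal V$ satisfies the assumption of Lemma \ref{lem:hard}. The two lemmas give $m\le0.529\cdot0.561$, hence $\int|v|\rho^2M\,dv\le0.679$.

Polynomials are dense in $L^2(\nu M)$, and $R$ is orthogonal to $S_0$ and $S_1$. Thus $R$ lies in the closure of $\operatorname{span}\{S_n:n\ge2\}$ for the norm $D^{1/2}$. By the spectral gap, $\rho\to R$ in $L^2(M)$ as $n_0\to\infty$, and Fatou's lemma gives the first bound. Averaging over the directions of $v$,
\[
|R|_+^2=\frac34\,\sigma\int|v|R^2M\,dv<0.64\,.
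\]
If $\gamma=0$, then $\psi$ is an eigenfunction of $L$, so $B=\psi$.
\end{proof}

\section{Inverted temperature profiles}

\subsection*{The continuum limit}
The temperature perturbation of the solution of \eqref{eq:linear} is $\Theta(x)=\frac13(f,|v|^2-3)$. In these units the hot plate is at $+1$ and the cold plate at $-1$.

\begin{theorem}\label{th:profile}
There are numbers $\zeta_\ell=1+O(\ell^{-1/2})$ with the following property. For every $\beta\in\R$ and $j\in\mathbb N$ there is $C$, independent of $\ell\ge2$, such that
\begin{equation}\label{eq:profile}
\Big|\Theta(x)-\zeta_\ell\Big(\frac\beta{\beta_c(\ell)}-1\Big)\frac x\ell\Big|\le\frac C{(\ell-|x|)^j}\,,\qquad |x|\le\ell-2\,.
\end{equation}
In particular:
\begin{enumerate}[(i)]
\item If $\beta>12$, $0<s<1$ and $\ell$ is large enough, then $\Theta(x)<\Theta(y)$ for all $x,y\in[-s\ell,s\ell]$ with $y\ge x+1$. If $\beta<2.8$, the reverse inequality holds.
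\item If $\beta>24$ and $\ell$ is large enough, then $\Theta<-1$ at some point: the vapour is there colder than both plates.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:g}, $\Theta(x)=-qx/\kappa+\Theta_g(x)$ with $\Theta_g=\frac13(g,|v|^2-3)$. We treat the two terms in turn.

We have $e=e_f-(q\ell/\kappa)b$. The constraint $\sca eB=0$ thus reads
\begin{equation}\label{eq:slope}
\frac52\sigma\,\frac{q\ell}\kappa=\sca{e_f}B\,.
\end{equation}
Together with \eqref{eq:second law} and $\sigma u=\sca{o_f}1$, this shows that $u$ and $q\ell$ are bounded uniformly in $\ell$. For $\beta=0$, \eqref{eq:second law} then gives $|o_f|_+^2\le\sigma q=O(1/\ell)$. Hence $e_f=b+O(\ell^{-1/2})$ in $\mathcal H$, and \eqref{eq:slope} yields
\[
\zeta_\ell:=\frac{c(\ell)\beta_c(\ell)\,\ell}\kappa=1+O(\ell^{-1/2})\,.
\]
By Theorem \ref{th:flux}, $-qx/\kappa$ is the linear function in \eqref{eq:profile} for every $\beta$.

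We turn to $\Theta_g$. By axial symmetry, $g=a_0+a_1b+a_2v_1+g^\perp$ with $g^\perp\perp\ker L$. The identities \eqref{eq:fluxes} give $a_2=0$, $a_0=-(g^\perp,v_1^2)$ and $\frac52a_1=-(g^\perp,v_1B)$. Consequently
\begin{equation}\label{eq:coercive}
\|g(x)\|^2\le C\,D(g(x))\,.
\end{equation}
Since $u$ and $q\ell$ are bounded, the inflow data of $g$ are bounded in every norm $[\cdot]_j$, uniformly in $\ell$. Hence $J(\ell)\le C$. By \eqref{eq:J} and \eqref{eq:coercive}, $g$ is bounded in $L^2(M\,dv\,dx)$. By \eqref{eq:sup}, it is bounded in every norm $[\cdot]_j$, again uniformly in $\ell$.

For any $\delta>0$, H\"older's inequality now gives
\[
J(x)\le\int|v|\,g(x)^2M\,dv\le C_\delta\|g(x)\|^{2/(1+\delta)}\,.
\]
Since $J'(x)=2D(g(x))$, we deduce from \eqref{eq:coercive} that $J'\ge c_\delta J^{1+\delta}$. Integrating from $x$ to $\ell$, we obtain $J(x)\le C_\delta(\ell-x)^{-1/\delta}$.

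Both $M^{1/2}g$ and $M^{1/2}v_1\partial_xg$ are bounded, so that
\[
M^{1/2}|g(x,v)-g(y,v)|\le C|x-y|^{1/2}|v_1|^{-1/2}\,.
\]
Thus $\Theta_g$ is bounded in $C^{1/2}$, uniformly in $\ell$. Moreover $\int_x^{x+1}\Theta_g^2\le CJ(|x|+1)$ by \eqref{eq:coercive}. Interpolating between these two bounds gives $|\Theta_g(x)|\le CJ(|x|+1)^{1/4}$, which proves \eqref{eq:profile}.

Assertion (i) follows from \eqref{eq:profile} with $j=2$ and $2.8<\beta_c<12$. For (ii), choose $s<1$ with $s(\beta/12-1)>1$ and take $x=-s\ell$.
\end{proof}

\subsection*{The nonlinear equation}
We finally return to \eqref{eq:boltzmann}. For a solution $F$ with bulk velocity $\mathbf u$, the temperature and the heat flux are
\[
T_F=\frac{\int|v-\mathbf u|^2F\,dv}{3\int F\,dv}\,,\qquad q_F=\frac12\int(v_1-\mathbf u_1)|v-\mathbf u|^2F\,dv\,.
\]

\begin{theorem}\label{th:nonlinear}
Fix $\ell>0$ and the saturation law $p_s$. There is $\delta>0$ such that, for all small $\eps>0$, problem \eqref{eq:boltzmann} has exactly one solution $F\ge0$ with $[F/M-1]_3\le\delta$. As $\eps\to0$, uniformly in $x$,
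\begin{equation}\label{eq:expansion}
q_F=\eps q+o(\eps)\,,\qquad T_F=1+\eps\Theta+o(\eps)\,.
\end{equation}
Hence, if $\beta\ge12$ and $\eps$ is small, $q_F<0$ everywhere in the slab. If $\beta>12$, $\ell$ is large, and $\eps$ is small depending on $\ell$, then $T_F$ satisfies the inequalities of Theorem \ref{th:profile}\,(i). If moreover $\beta>24$, then $\min T_F<1-\eps$.
\end{theorem}

\begin{proof}
Let $Q^\pm$ be the gain and loss terms, and let $\Gamma^\pm(\varphi,\varphi')=M^{-1}Q^\pm(M\varphi,M\varphi')$. We recall that $[\Gamma^\pm(\varphi,\varphi')/\nu]_3\le C[\varphi]_3[\varphi']_3$, see \cite{Guo}. To ensure positivity we solve
\[
v_1\partial_xF=Q^+(|F|,|F|)-Q^-(F,F)\,.
\]
Write $F=M(1+\varphi)$. Then $|F|=M(1+\varphi+\bar\varphi)$ with $\bar\varphi=2\max(-1-\varphi,0)$, and the equation becomes
\[
v_1\partial_x\varphi+L\varphi=\mathcal N(\varphi):=K^+\bar\varphi+\Gamma^+(\varphi+\bar\varphi,\varphi+\bar\varphi)-\Gamma^-(\varphi,\varphi)\,.
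\]
On the ball $[\varphi]_3\le\delta$, the function $\bar\varphi$ vanishes unless $M^{1/2}\le\delta$. This means $|v|\ge\varrho_\delta$, where $\varrho_\delta\to\infty$ as $\delta\to0$. For $\varphi_1,\varphi_2$ in this ball, \eqref{eq:grad} gives
\[
[K^+(\bar\varphi_1-\bar\varphi_2)]_3\le C[\bar\varphi_1-\bar\varphi_2]_2\le\frac C{\varrho_\delta}[\varphi_1-\varphi_2]_3\,.
\]
So $\mathcal N/\nu$ vanishes at $0$, and its Lipschitz constant on the ball is at most $C(\delta+1/\varrho_\delta)$.

By Lemma \ref{lem:slab}, the linear solution operator satisfies $[f]_3\le C_\ell([h]_3+[S/\nu]_3)$. The inflow data for $\varphi$ are $\pm\eps(\beta+b)+o(\eps)$ in the norm $[\cdot]_3$. For $\delta$ and then $\eps$ small, the contraction principle gives a unique solution in the ball. It satisfies $[\varphi]_3=O(\eps)$. Using the Lipschitz bound on a ball of radius $O(\eps)$, we get $[\varphi-\eps f]_3=o(\eps)$, which implies \eqref{eq:expansion}.

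The loss term is the product of $F$ with a function that is bounded in $x$ for each $v$. The inflow data and the modified gain term are nonnegative. Integration along characteristics thus shows that $F\ge0$, so $F$ solves \eqref{eq:boltzmann}. Conversely, every nonnegative solution of \eqref{eq:boltzmann} solves the modified equation, which gives uniqueness. The last assertions follow from \eqref{eq:expansion} and Theorems \ref{th:flux} and \ref{th:profile}.
\end{proof}

\end{document}
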